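\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}^*}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\om}{\overline{\Omega}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Multiplication operators defined by a single function on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} This paper studies one multiplication operator $M_\phi$ on the Bergman space of a strongly pseudoconvex domain in $\C^d$ with real-analytic boundary, its reducing subspaces, and the von Neumann algebra $\V(\phi)=\{M_\phi,M_\phi^*\}'$. Under a rank condition that can be checked at one boundary point, $\V(\phi)$ is finite dimensional, with a basis indexed by the proper holomorphic correspondences preserving $\phi$. On the unit ball it is then the group algebra of the symmetry group of $\phi$. There the condition holds for every polynomial of degree at least three that is nonsingular at infinity and, in dimension two, for every rational symbol that is not equivalent to a function of a monomial.

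\section{Introduction}

The theory of reducing subspaces of multiplication operators grew up on the unit disk. On the Hardy space, Thomson \cite{T} and Cowen \cite{Cow} showed in the 1970s that a sufficiently regular analytic Toeplitz operator has the same commutant as one defined by a finite Blaschke product. On the Bergman space, a conjecture of Zhu \cite{Zhu} led to a geometric answer. For a finite Blaschke product $B$, the dimension of $\{M_B,M_B^*\}'$ is the number of components of the Riemann surface $B(z)=B(w)$ \cite{DSZ}, and this algebra is abelian \cite{DPW}. An account is given in \cite{GH}.

In $d\geq2$ variables, Tikaradze \cite{Ti} and Huang and Zheng \cite{HZ} extended the geometric answer to $d$-tuples of multipliers whose Jacobian is not identically zero. Their arguments start from the finiteness of the generic fibre. The fibres of a single function are hypersurfaces, and the published results known to us for this case treat special polynomials by computing with weighted shifts \cite{LZ,SL,DH,WDH,GW}. For instance, Dan and Huang \cite{DH} found that $\{M_p,M_p^*\}'$ has dimension $kl+\gcd(k,l)^2$ for $p=z^k+w^l$ on the bidisk. This is the total number of components of the two varieties
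\[
\{z'^k=z^k,\ w'^l=w^l\}\quad\text{and}\quad\{z'^k=w^l,\ w'^l=z^k\},
\]
which suggests that the geometric answer survives for a single function. The purpose of this paper is to prove such a theorem on strongly pseudoconvex domains.

Throughout, $\Omega$ is a bounded strongly pseudoconvex domain in $\C^d$, $d\geq 2$, with real-analytic boundary. For a compact set $X$, $\Oh(X)$ denotes the functions holomorphic near $X$. The symbol $\phi\in\Oh(\om)$ is nonconstant, $M_\phi$ acts on the Bergman space $H=L_a^2(\Omega)$, and $\V(\phi)=\{M_\phi,M_\phi^*\}'$. The reducing subspaces of $M_\phi$ are the ranges of the projections in $\V(\phi)$.

A \emph{proper correspondence} is an irreducible $d$-dimensional closed analytic subset $\Gamma$ of $\Omega\times\Omega$ whose two projections are proper. It \emph{preserves} $\phi$ if $\phi(z)=\phi(w)$ on $\Gamma$. Near a generic point of $\Omega$ it consists of the graphs of finitely many local biholomorphisms $\sigma$, and we put
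\[
\E_\Gamma f=\sum_\sigma (f\circ\sigma)\,J\sigma ,
\]
where $J$ denotes the Jacobian determinant.

One more notion is needed. Let $\rho(z,\bar z)$ be a real-analytic defining function of $\partial\Omega$. The \emph{Segre variety} of a point $w$ near $\partial\Omega$ is the local hypersurface $\{z:\rho(z,\bar w)=0\}$. Let $\lambda_0$ be an exposed point of $\phi(\om)$, that is, the only point at which some real linear functional attains its maximum over $\phi(\om)$. Any value of maximal modulus will do. Call $E=\om\cap\phi^{-1}(\lambda_0)$ a \emph{peak set}. For $z$ near $E$ there is a unique point $R(z)$ near $z$ whose Segre variety is tangent at $z$ to the level hypersurface of $\phi$ through $z$ (Lemma \ref{fields}). The map $R$ is antiholomorphic and fixes $E$ pointwise. On the unit ball $\B_d$,
\begin{equation}\label{ballR}
\overline{R(z)}=\frac{\nabla\phi(z)}{z\cdot\nabla\phi(z)},\qquad \nabla\phi=\Big(\frac{\partial\phi}{\partial z_1},\dots,\frac{\partial\phi}{\partial z_d}\Big).
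\end{equation}
Define elements of $\Oh(E)$ by
\[
\phi_0=\phi,\qquad \phi_{n+1}=\overline{\phi_n\circ R}.
\]
We say that $\phi$ has \emph{full rank} if, for some peak set $E$, some $d$ of the functions $\phi_n$ have a Jacobian that is not zero in $\Oh(E)$. Our main result is as follows.

\begin{thm}\label{main}
Suppose that $\phi$ has full rank. Then only finitely many proper correspondences $\Gamma$ preserve $\phi$, and the operators $\E_\Gamma$ form a basis of $\V(\phi)$. In particular, $\V(\phi)$ is a finite direct sum of matrix algebras, and $L_a^2(\Omega)$ is a finite direct sum of minimal reducing subspaces.
\end{thm}

\begin{cor}\label{irr}
If $\phi$ has full rank, then $M_\phi$ is irreducible if and only if the diagonal is the only proper correspondence preserving $\phi$. This is always so when the identity is the only local biholomorphism carrying an open piece of $\partial\Omega$ into $\partial\Omega$.
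\end{cor}

The rank condition is mild. At $\zeta\in E$, the hypersurface $\phi=\lambda_0$ is smooth and touches $\partial\Omega$ from outside. In suitable holomorphic coordinates $x$ on it, the restriction of $\rho$ is
\begin{equation}\label{mu}
\sum_{j=1}^{d-1}|x_j|^2+\re\sum_{j=1}^{d-1}\mu_jx_j^2+O(|x|^3),\qquad 0\leq\mu_j\leq1 .
\end{equation}

\begin{thm}\label{crit}
Each of the following conditions, at one point $\zeta$ of one peak set $E$, implies that $\phi$ has full rank.
\begin{itemize}
\item[(1)] The numbers $\mu_j$ are distinct and lie in $(0,1)$.
\item[(2)] $d=2$, $\zeta$ is an isolated point of $E$, and the level curves of $\phi$ near $\zeta$ are not all Segre varieties.
\end{itemize}
\end{thm}

On the ball, write $G(\phi)=\{\sigma\in\operatorname{Aut}(\B_d):\phi\circ\sigma=\phi\}$.

\begin{thm}\label{ball}
Let $\Omega=\B_d$.
\begin{itemize}
\item[(1)] If $\phi$ has full rank, then $G(\phi)$ is finite and $\V(\phi)$ is $*$-isomorphic to the group algebra $\C[G(\phi)]$. Moreover, for $\psi\in\Oh(\overline{\B_d})$, $M_\psi$ is unitarily equivalent to $M_\phi$ if and only if $\psi=\phi\circ\sigma$ for some $\sigma\in\operatorname{Aut}(\B_d)$.
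\item[(2)] Every polynomial of degree at least $3$ whose leading form has no critical point other than $0$ has full rank.
\item[(3)] If $d=2$ and $\phi$ is rational, then either $\phi$ has full rank, or $\phi\circ\sigma$ is a function of one monomial $z_1^kz_2^l$ for some $\sigma\in\operatorname{Aut}(\B_2)$. In the second case $G(\phi)$ is infinite and $\V(\phi)$ is infinite dimensional.
\end{itemize}
\end{thm}

The next consequence is immediate and needs no rank condition.

\begin{cor}\label{b2}
Let $\phi$ be a nonconstant rational function with no poles on $\overline{\B_2}$. Then $M_\phi$ is irreducible if and only if $G(\phi)$ is trivial, and $\dim\V(\phi)<\infty$ if and only if $G(\phi)$ is finite. When $G(\phi)$ is finite, $\V(\phi)\cong\C[G(\phi)]$.
\end{cor}

\begin{exam}\label{exam}
Let $p=z_1^k+z_2^l$ on $\B_2$, with $k,l\geq1$. An automorphism fixing a nonconstant polynomial preserves the hyperplane at infinity, and so is unitary. Hence $\V(p)\cong\C^{kl}$ if $k\neq l$. If $k=l\geq3$, then $\V(p)$ is the group algebra of $\mathbb Z_k\wr\mathbb Z_2$, of dimension $2k^2$. If $k=l\leq2$, it is infinite dimensional.
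\end{exam}

Some hypothesis is needed in Theorem \ref{main}, even when the symmetry group is finite. Example \ref{cliff} gives a polynomial on $\B_{16}$ with $G(p)$ finite and $\dim\V(p)=\infty$. We do not classify the symbols that fail to have full rank, except in Theorem \ref{ball}(3), and the bidisk is not covered by our hypotheses.

The essential ingredient is Theorem \ref{reflect}, which holds for every nonconstant symbol. It says that an operator commuting with $M_\phi$ and $M_\phi^*$ also commutes, near $E$, with multiplication by every $\phi_n$. Thus one multiplier produces enough others to cut the fibres down to finite sets. The use of Segre varieties goes back to Webster \cite{We}. The idea that $M_\phi^*$ behaves like a microdifferential operator comes from Kashiwara \cite{Ka}, although none of that theory is needed here. The division argument in Section 3 is modelled on analytic stationary phase, see \cite{Sj,BBS}. Once the fibres are finite, we adapt the method of local inverses of \cite{T,DSZ,Ti,HZ}.

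The paper is organized as follows. Section 2 contains notation and preliminary lemmas. Section 3 proves the reflection theorem, and Section 4 proves Theorem \ref{main}. Section 5 gives the criteria for full rank, and Section 6 treats the ball.

\section{Some preliminary lemmas}

An affine change of $\phi$ alters neither $\V(\phi)$ nor $R$. In Sections 2--5 we therefore assume that
\[
\phi=0\ \text{ on }E,\qquad \re\phi<0\ \text{ on }\om\setminus E .
\]
Then $E\subset\partial\Omega$, and Hopf's lemma gives $d\phi(\zeta)=\tau(\zeta)\,\partial\rho(\zeta)$ with $\tau(\zeta)>0$ for $\zeta\in E$. We take $\rho$ smooth and strictly plurisubharmonic near $\om$, and real-analytic near $\partial\Omega$. Its polarization $\rho(z,\eta)$ is holomorphic near $\widetilde E=\{(\zeta,\bar\zeta):\zeta\in E\}$.

\begin{lem}\label{fields}
\begin{itemize}
\item[(1)] For $z$ near $E$, the equations
\begin{equation}\label{tang}
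\rho(z,\eta)=0,\qquad \tau\,\partial_z\rho(z,\eta)=d\phi(z)
\end{equation}
have a unique solution $\eta=\gamma(z)$, $\tau=\tau(z)$ close to the values $\bar\zeta$, $\tau(\zeta)$ on $E$. It is holomorphic in $z$, and $R=\bar\gamma$.
\item[(2)] Put $\theta=\eta-\gamma(z)$. Near $\widetilde E$ there are holomorphic vector fields $Y_k=\sum_jY_{kj}(z,\eta)\,\partial/\partial z_j$, $1\leq k\leq d$, such that $Y_k\phi=\theta_k$, and $Y_k\rho=0$ on $\{\rho=0\}$.
\end{itemize}
\end{lem}
\begin{proof}
At a point of $\widetilde E$, suppose that $v\in\C^d$ and $c\in\C$ satisfy
\begin{equation}\label{levi}
\sum_k\rho_{\eta_k}v_k=0,\qquad \sum_k\rho_{z_j\eta_k}v_k=c\,\rho_{z_j}\quad(1\leq j\leq d).
\end{equation}
Multiplying the second equation by $\bar v_j$ and summing shows that the Levi form vanishes at $\bar v$. So $v=0$ and $c=0$, and the implicit function theorem gives (1).

For (2), put $Z=(\sum_j\rho_{\eta_j}\rho_{z_j})^{-1}\sum_j\rho_{\eta_j}\partial/\partial z_j$, so that $Z\rho=1$. The fields
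\[
W_0=\rho Z,\qquad W_j=\partial/\partial z_j-\rho_{z_j}Z\quad(1\leq j\leq d)
\]
are tangent to $\{\rho=0\}$. On $\{\theta=0\}$ we have $Z\phi=\tau$ by (\ref{tang}), and the functions $b_j=W_j\phi$ vanish. Hence $b=A\theta$ for a holomorphic $(d+1)\times d$ matrix $A$, equal to $\partial b/\partial\eta$ on $\{\theta=0\}$. At a point of $\widetilde E$, the equation $Av=0$ has the form (\ref{levi}), so $A$ is injective there. The matrix $A^\dagger(z,\eta)=A(\bar\eta,\bar z)^*$ is holomorphic and equals $A^*$ on $\widetilde E$. Thus $D=(A^\dagger A)^{-1}A^\dagger$ is a holomorphic left inverse of $A$ near $\widetilde E$. Take $Y_k=\sum_jD_{kj}W_j$.
\end{proof}

Let $P$ be the Bergman projection, and $T_af=P(af)$. Let $N$ be the $\bar\partial$-Neumann operator on $(0,1)$-forms. If $u$ and $\bar\partial u$ are square integrable, Kohn's formula reads $Pu=u-\bar\partial^*N\bar\partial u$, and $\bar\partial^*N$ is bounded on $L^2$ \cite{CS}. We use the theorem of Tartakoff \cite{Ta} and Treves \cite{Tr}: if a square integrable form $\alpha$ is real-analytic up to the boundary near $\zeta\in\partial\Omega$, then so is $N\alpha$. These facts give the following.

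\begin{lem}\label{proj}
Let $u$ and $\bar\partial u$ be square integrable on $\Omega$.
\begin{itemize}
\item[(1)] $\|u-Pu\|\leq C\|\bar\partial u\|$, with $C$ depending only on $\Omega$.
\item[(2)] If $u$ vanishes near $\zeta\in\partial\Omega$, then $Pu$ extends holomorphically across $\zeta$.
\end{itemize}
In particular $\Oh(\om)$, which contains $P(C_c^\infty(\Omega))$, is dense in $H$.
\end{lem}

For $\delta>0$ put
\[
\Omega_\delta=\{z\in\Omega:|\phi(z)|<\delta\},\qquad E_\delta=\{z\in\om:|\phi(z)|\leq\delta\}.
\]
The sets $E_\delta$ shrink to $E$ as $\delta\to0$. Each is holomorphically convex in the Stein domain $\{\rho<\epsilon\}$, for a small $\epsilon>0$. So $E_\delta$ has a basis of Stein neighborhoods, and by the Oka--Weil theorem $\Oh(\om)$ is uniformly dense in $\Oh(E_\delta)$. Let $H_\delta$ be the closure of $H|_{\Omega_\delta}$ in $L^2(\Omega_\delta)$. It consists of holomorphic functions, contains $\Oh(E_\delta)$, and is invariant under multiplication by $\Oh(E_\delta)$.

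The algebra $\V(\phi)$ is spanned by its unitaries. If $U$ is one of them, then $\int\phi^i\bar\phi^j|Uf|^2dV=\int\phi^i\bar\phi^j|f|^2dV$ for all $i,j\geq0$. Hence $\phi$ pushes $|Uf|^2dV$ and $|f|^2dV$ forward to the same measure. In particular $U$ induces a unitary $U_\delta$ of $H_\delta$, and the operators $U_\delta$ are compatible with restriction to smaller $\delta$.

We say that $g\in\Oh(E_\delta)$ \emph{commutes at level $\delta$} if
\[
U_\delta(gf)=g\,U_\delta f\quad\text{for all $f\in H_\delta$ and all unitaries $U\in\V(\phi)$.}
\]
It then commutes at every smaller level. An element of $\Oh(E)$ is \emph{commuting} if it commutes at some level. A \emph{$\delta$-cutoff} is a function $\chi=\chi_0(|\phi|)$, where $\chi_0$ is smooth and nonincreasing, equals $1$ on $[0,\delta/2]$, and vanishes on $[\delta,\infty)$.

\begin{lem}\label{toep}
If $g$ commutes at level $\delta$ and $\chi$ is a $\delta$-cutoff, then $T_{\chi\bar g}$ commutes with $\V(\phi)$.
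\end{lem}
\begin{proof}
For a unitary $U\in\V(\phi)$, $f,h\in H$ and $s\leq\delta$,
\[
\int_{\Omega_s}Uf\,\overline{g\,Uh}\,dV=\langle U_sf,U_s(gh)\rangle=\int_{\Omega_s}f\,\overline{gh}\,dV .
\]
Integrating against $-\chi_0'(s)\,ds$ gives $U^*T_{\chi\bar g}U=T_{\chi\bar g}$.
\end{proof}

\begin{lem}\label{dense}
There is a dense subspace $H^\omega$ of $H$, invariant under $\V(\phi)$, whose elements extend holomorphically across $E$.
\end{lem}
\begin{proof}
Take a $\delta$-cutoff $\chi$ with $\delta$ small, and put $H^\omega=T_{1-\chi}H$. The operator $T_{1-\chi}$ is positive and injective, so its range is dense. It commutes with $\V(\phi)$ by Lemma \ref{toep} with $g=1$. For $h\in H$, the function $u=(1-\chi)h$ vanishes near $E$, and $\bar\partial u=-h\,\bar\partial\chi$ is square integrable. Now apply Lemma \ref{proj}(2).
\end{proof}

The last lemma is the familiar half of Theorem \ref{main}, compare \cite{DSZ,HZ}.

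\begin{lem}\label{easy}
The operators $\E_\Gamma$ of the proper correspondences preserving $\phi$ belong to $\V(\phi)$ and are linearly independent.
\end{lem}
\begin{proof}
The two projections of $\Gamma$ are branched coverings, say of degrees $a$ and $b$. The Cauchy--Schwarz inequality and a change of variables give $\|\E_\Gamma f\|^2\leq ab\|f\|^2$. So $\E_\Gamma f$, defined at first off a proper analytic subset, extends to an element of $H$. The same change of variables shows that $\E_\Gamma^*=\E_{\Gamma^t}$, where $\Gamma^t$ is the transpose of $\Gamma$. Both operators commute with $M_\phi$. Finitely many distinct correspondences have disjoint fibres over a generic point, and evaluations at distinct points are linearly independent.
\end{proof}

\section{Reflection of commuting functions}

For $g\in\Oh(E)$ write $g^\#=\overline{g\circ R}\in\Oh(E)$. This section proves the following.

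\begin{thm}\label{reflect}
If $g$ is commuting, then so is $g^\#$. In particular, every $\phi_n$ is commuting.
\end{thm}

We shall recover multiplication by $g^\#$ as a limit of the operators $e^{-t\phi}T_{\chi\bar g}e^{t\phi}$ as $t\to+\infty$. The factor $e^{-t\phi}$ is exponentially large, so all errors must be exponentially small. Below, $C$ and $c$ are positive constants independent of $t$, and $\dv X=\sum_j\partial X_j/\partial z_j$ for $X=\sum_jX_j\,\partial/\partial z_j$.

\begin{lem}\label{divide}
Let $a(z,\eta)$ be holomorphic near $\widetilde E$. There is a neighborhood of $E$ on which, for all large $t$,
\[
a(z,\bar z)e^{t\phi}=u_te^{t\phi}+\dv(e^{t\phi}X_t)+r_te^{t\phi}.
\]
Here $u_t$ is holomorphic and $|u_t(z)-a(z,\gamma(z))|\leq C/t$. The vector field $X_t$ is smooth and of type $(1,0)$, with $|X_t|\leq C$ and $X_t\rho=0$ on $\partial\Omega$. Finally, $|r_t|\leq Ce^{-ct}$.
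\end{lem}
\begin{proof}
Use $(z,\theta)$ as coordinates, and let $\|\cdot\|_r$ be the supremum norm on
\[
\mathcal N_r=\{\operatorname{dist}(z,E)<r,\ |\theta_k|<r\ \text{ for all }k\}.
\]
Fix $r_0$ so that $a$, $\gamma$ and the $Y_k$ are holomorphic near the closure of $\mathcal N_{r_0}$. For $b$ holomorphic on $\mathcal N_r$, put $b^0(z)=b|_{\theta=0}$ and
\[
Q_kb=\frac{b(z,\theta_1,\dots,\theta_k,0,\dots,0)-b(z,\theta_1,\dots,\theta_{k-1},0,\dots,0)}{\theta_k}.
\]
Then $b=b^0+\sum_k\theta_kQ_kb$. By the Schwarz lemma, $\|Q_kb\|_r\leq2r^{-1}\|b\|_r$, with no shrinking of the domain. Define
\[
Yb=\sum_k(Q_kb)Y_k,\qquad Lb=-\dv(Yb),
\]
where the divergence is taken with $\eta$ fixed. Since $(Yb)\phi=b-b^0$,
\begin{equation}\label{step}
b\,e^{t\phi}=b^0e^{t\phi}+t^{-1}\dv(e^{t\phi}Yb)+t^{-1}(Lb)e^{t\phi}.
\end{equation}
Cauchy's estimates give $\|Lb\|_{r'}\leq C(r-r')^{-1}\|b\|_r$ for $r_0/2\leq r'<r\leq r_0$. Passing from $r_0$ to $r_0/2$ in $j$ equal steps, we obtain a constant $C_1$ such that
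\[
\|L^ja\|_{r_0/2}\leq(C_1j)^j\|a\|_{r_0},\qquad j\geq1 .
\]
Let $n$ be the integer part of $t/(eC_1)$. Applying (\ref{step}) $n$ times gives the required identity, with
\[
u_t=\sum_{j<n}t^{-j}(L^ja)^0,\qquad X_t=\sum_{j<n}t^{-j-1}Y(L^ja),\qquad r_t=t^{-n}L^na .
\]
For $1\leq j\leq n$ we have $(C_1j/t)^j\leq(C_1j/t)e^{1-j}$, and also $(C_1n/t)^n\leq e^{-n}$. These inequalities give the three bounds on $\mathcal N_{r_0/2}$. It remains to restrict to $\eta=\bar z$.
\end{proof}

\begin{lem}\label{limit}
Let $g\in\Oh(E)$, and let $f\in H$ extend holomorphically across $E$. If $\delta$ is small enough and $\chi$ is a $\delta$-cutoff, then for some $\delta'>0$,
\[
e^{-t\phi}\,T_{\chi\bar g}(e^{t\phi}f)\longrightarrow g^\#f\quad\text{in }L^2(\Omega_{\delta'})\quad\text{as }t\to+\infty .
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{divide} to $a(z,\eta)=\overline{g(\bar\eta)}f(z)$, for which $a(z,\gamma(z))=g^\#f$. Take $\delta$ so small that $E_\delta$ lies in the resulting neighborhood. Then
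\[
\chi\bar g\,e^{t\phi}f=\chi u_te^{t\phi}+\dv(\chi e^{t\phi}X_t)-e^{t\phi}X_t\chi+\chi r_te^{t\phi}.
\]
We have $\re\phi\leq0$ on $\Omega$, and $\re\phi\leq-c$ on the part of $\om$ where $d\chi\neq0$. So the last two terms are $O(e^{-ct})$.

For $h\in\Oh(\om)$, the divergence theorem gives
\[
\int_\Omega\dv(\chi e^{t\phi}X_t)\,\bar h\,dV=\int_{\partial\Omega}\chi e^{t\phi}\,\bar h\,\frac{X_t\rho}{|\nabla\rho|}\,dS=0 .
\]
Hence $P$ annihilates the second term. Finally, $\bar\partial(\chi u_te^{t\phi})=u_te^{t\phi}\bar\partial\chi$ is $O(e^{-ct})$. By Lemma \ref{proj}(1),
\[
\|T_{\chi\bar g}(e^{t\phi}f)-\chi u_te^{t\phi}\|\leq Ce^{-ct}.
\]
Choose $\delta'<\min\{c,\delta/2\}$. On $\Omega_{\delta'}$ we have $\chi=1$ and $|e^{-t\phi}|\leq e^{t\delta'}$, and $u_t\to g^\#f$ uniformly. The lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{reflect}.}
Fix $\delta_1$ with $g^\#\in\Oh(E_{\delta_1})$. Cover $E$ by finitely many balls $B_i$, centered at points of $E$, such that each $B_i\cap\Omega$ is connected and lies in $\Omega_{\delta_1}$. Choose $\delta_2<\delta_1$ with $E_{\delta_2}\subset\bigcup B_i$. We show that $g^\#$ commutes at level $\delta_2$.

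Let $U\in\V(\phi)$ be unitary and let $f\in H^\omega$. By Lemma \ref{dense}, both $f$ and $Uf$ extend across $E$. Choose $\delta$ so small that $g$ commutes at level $\delta$ and Lemma \ref{limit} applies to both functions. Fix a $\delta$-cutoff $\chi$ and a common $\delta'<\delta_1$. By Lemma \ref{toep},
\[
A_t=M_{e^{-t\phi}}T_{\chi\bar g}M_{e^{t\phi}}
\]
commutes with $U$. Thus $U_{\delta'}(A_tf)=A_tUf$ on $\Omega_{\delta'}$. Letting $t\to+\infty$ gives $U_{\delta'}(g^\#f)=g^\#Uf$.

The holomorphic function $U_{\delta_1}(g^\#f)-g^\#Uf$ on $\Omega_{\delta_1}$ therefore vanishes on $\Omega_{\delta'}$, which meets every $B_i\cap\Omega$. So it vanishes on $\Omega_{\delta_2}$. The number $\delta_2$ depends on neither $U$ nor $f$, and $H^\omega$ is dense. Hence $g^\#$ commutes at level $\delta_2$. Since $\phi$ itself is commuting, so is every $\phi_n$. \hfill$\square$

\section{Reducing subspaces and proper correspondences}

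In this section $\phi$ has full rank. By Theorem \ref{reflect}, there are $\delta>0$ and $g=(g_1,\dots,g_d)$ such that each $g_i$ commutes at level $\delta$, and $Jg$ is not identically zero near some point of $E$.

\begin{lem}\label{local}
There are a ball $B\subset\C^d$ and biholomorphic maps $y_1,\dots,y_n$ of $B$ onto disjoint open subsets of $\Omega_\delta$ with the following property. For each $S\in\V(\phi)$ there is a constant matrix $(s_{ij})$ such that
\begin{equation}\label{matrix}
((Sf)\circ y_i)\,Jy_i=\sum_{j=1}^ns_{ij}\,(f\circ y_j)\,Jy_j,\qquad f\in H .
\end{equation}
The matrix of $S^*$ is the adjoint of the matrix of $S$.
\end{lem}
\begin{proof}
The set $g(\Omega_\delta)$ has interior points. The compact set
\[
g(E_\delta\cap\{Jg=0\})\cup g(E_\delta\setminus\Omega_\delta)
\]
has measure zero. Take a ball $B\subset g(\Omega_\delta)$ disjoint from it. Then $g:E_\delta\cap g^{-1}(B)\to B$ is a finite covering. Let $y_1,\dots,y_n$ be its inverse branches.

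Let $U\in\V(\phi)$ be unitary and let $x\in B$. On a small Stein neighborhood of $E_\delta$, the map $g-x$ has only the simple zeros $y_j(x)$. If $f\in\Oh(\om)$ vanishes at these points, Cartan's Theorem B gives $f=\sum_k(g_k-x_k)f_k$ with $f_k\in\Oh(E_\delta)$. Hence
\[
(Uf)(y_i(x))=\sum_k\big(g_k(y_i(x))-x_k\big)(U_\delta f_k)(y_i(x))=0 .
\]
By interpolation and density, (\ref{matrix}) holds for $U$ at $x$ with a unique matrix $u(x)$. Testing on $n$ interpolating polynomials shows that $u$ is holomorphic.

Since $U_\delta$ commutes with $g$, the measures $|Uf|^2dV$ and $|f|^2dV$ on $\Omega_\delta$ give the same integral to every $g^\alpha\bar g^\beta$. So they have the same image under $g$. Comparing densities on $B$ gives
\[
\sum_j|((Uf)\circ y_j)Jy_j|^2=\sum_j|(f\circ y_j)Jy_j|^2 .
\]
Thus $u(x)$ is unitary. Applying the Laplacian to $\sum|u_{ij}|^2=n$ shows that $u$ is constant. The matrix of $U^*=U^{-1}$ is $u^{-1}=u^*$. The general case follows by linearity.
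\end{proof}

\begin{lem}\label{continue}
Let $S$ be a bounded operator on $H$. Suppose that on a connected open set $O\subset\Omega$,
\[
Sf=\sum_{j=1}^mc_j(f\circ\sigma_j)J\sigma_j,\qquad f\in H,
\]
where the $c_j$ are nonzero constants and the $\sigma_j:O\to\Omega$ are biholomorphic onto disjoint images. Then there is a closed analytic set in $\Omega\times\Omega$, of pure dimension $d$ and proper over the first factor, whose part over $O$ is the union of the graphs of the $\sigma_j$. Graphs in the same irreducible component have the same coefficient $c_j$.
\end{lem}
\begin{proof}
Choose a linear function $\ell$ such that the functions $x_j=\ell\circ\sigma_j$ are distinct, and put $w_j=c_jJ\sigma_j$. On $O$ we have $S(\ell^k)=\sum_jw_jx_j^k$, and therefore
\begin{equation}\label{hankel}
\Delta:=\det\big(S(\ell^{i+k})\big)_{0\leq i,k<m}=\prod_jw_j\prod_{i<j}(x_i-x_j)^2 .
\end{equation}
The function $\Delta$ is holomorphic on $\Omega$ and not identically zero. The coefficients of $\prod_j(X-x_j)$ solve a linear system with entries $S(\ell^k)$ and determinant $\Delta$. So they extend holomorphically to $\{\Delta\neq0\}$. Removing also the zeros of the discriminant leaves a connected open set $\Omega^\circ$, whose complement lies in a proper analytic subset of $\Omega$.

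The $x_j$ continue along every path in $\Omega^\circ$ and remain distinct. The functions $w_j$ and $w_j\sigma_j$ are recovered from $S(\ell^k)$ and $S(z_i\ell^k)$ by Vandermonde systems, so they continue too. By (\ref{hankel}), $w_j$ never vanishes. Hence each $\sigma_j$ continues as a map into $\C^d$, and the relation $w_j=c_jJ\sigma_j$ persists.

As long as the $\sigma_j$ remain in $\Omega$, the formula for $Sf$ persists. Let $q$ be the Lagrange polynomial in $\ell$ that equals $1$ at $\sigma_j(z)$ and $0$ at the other points $\sigma_i(z)$. Then
\[
|w_j(z)f(\sigma_j(z))|=|S(qf)(z)|\leq C\|f\|,
\]
uniformly along a compact path. The norm of evaluation at $y$ tends to infinity as $y\to\partial\Omega$. So the $\sigma_j$ never leave $\Omega$.

The continued graphs form a finite covering of $\Omega^\circ$ that is bounded in the second variable. Its closure in $\Omega\times\C^d$ is therefore analytic and proper over $\Omega$ \cite{Ch}. On each irreducible component, the function $(z,w)\mapsto\rho(w,\bar w)$ is plurisubharmonic, nonpositive and somewhere negative. By the maximum principle, the closure lies in $\Omega\times\Omega$. Its components correspond to the orbits of the monodromy, which preserves the constants $c_j$.
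\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
An operator $S\in\V(\phi)$ is determined by the first row of its matrix in Lemma \ref{local}. So $\dim\V(\phi)\leq n$.

Let $S\neq0$. Apply Lemma \ref{continue} to $S$ on $y_1(B)$, with the maps $\sigma_j=y_j\circ y_1^{-1}$ for which $s_{1j}\neq0$. Let $\Gamma$ be the irreducible component containing the graph of such a $\sigma_j$. It is proper over the first factor.

The $(j,1)$ entry of the matrix of $S^*$ is $\bar s_{1j}\neq0$. So Lemma \ref{continue}, applied to $S^*$ on $y_j(B)$, gives an irreducible set $\Gamma'$ that is proper over the first factor and contains the graph of $\sigma_j^{-1}$. The irreducible $d$-dimensional sets $\Gamma^t$ and $\Gamma'$ share this graph, and hence coincide. Thus $\Gamma$ is a proper correspondence. The identity $S(\phi f)=\phi Sf$ gives $\phi\circ\sigma_j=\phi$, so $\Gamma$ preserves $\phi$.

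By the last assertion of Lemma \ref{continue}, $Sf=\sum_\Gamma c_\Gamma\E_\Gamma f$ on $y_1(B)$, and hence on $\Omega$. Lemma \ref{easy} completes the proof. \hfill$\square$

\vskip2mm
Corollary \ref{irr} follows from Theorem \ref{main} and the next lemma.

\begin{lem}\label{bdry}
Let $\Gamma$ be a proper correspondence preserving $\phi$. There are a ball $B'$ centered on $\partial\Omega$ and a biholomorphic map $\sigma$ on $B'$ such that $\sigma(B'\cap\partial\Omega)\subset\partial\Omega$ and $\Gamma$ contains the graph of $\sigma|_{B'\cap\Omega}$.
\end{lem}
\begin{proof}
Since $\E_\Gamma\in\V(\phi)$, it induces an operator on $H_\delta$ that commutes with each $g_i$. The branches of $\Gamma$ preserve $\Omega_\delta$, so this operator is given by the same formula as $\E_\Gamma$. It follows that $g(z)=g(w)$ for $(z,w)\in\Gamma$ with $z\in\Omega_\delta$.

The critical values of $g$ lie in a countable union of complex submanifolds of dimension less than $d$ \cite{Ch}, so they cannot cover a real hypersurface. Choose $\zeta\in\partial\Omega$ with $|\phi(\zeta)|<\delta$ such that $g(\zeta)$ is a regular value of $g$ on $E_\delta$. Take $(z_k,w_k)\in\Gamma$ converging to $(\zeta,\zeta')$. Then $g(\zeta')=g(\zeta)$, and near $(\zeta,\zeta')$ the set $\{g(z)=g(w)\}$ is the graph of a biholomorphic map $\sigma$.

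Let $B'$ be a small ball centered at $\zeta$ with $B'\cap\Omega$ connected. The set $\Gamma$ is closed and analytic in $\Omega\times\C^d$, and it contains an open piece of the graph of $\sigma$. So it contains the whole graph over $B'\cap\Omega$. Properness of the second projection gives $\sigma(B'\cap\partial\Omega)\subset\partial\Omega$.
\end{proof}

\section{Symbols of full rank}

\noindent\textbf{Proof of Theorem \ref{crit}(1).}
The definition of $R$ does not depend on the local coordinates or on the defining function. Use coordinates $(\lambda,x)$ centered at $\zeta$, with $\lambda=\phi$, and write $\eta=(\eta_0,\xi)$. Give $\lambda,\eta_0$ weight $2$ and $x,\xi$ weight $1$, and let $O_k$ denote terms of weight at least $k$. After rescaling $\rho$ and $x$, (\ref{mu}) becomes
\[
\rho=\lambda+\eta_0+x\cdot\xi+\frac12\sum_j\mu_j(x_j^2+\xi_j^2)+O_3 .
\]
The equations (\ref{tang}) say that $\rho=0$ and $\partial_x\rho=0$. Their solution is
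\[
\xi_j=-\mu_jx_j+O_2,\qquad \eta_0=-\lambda+\frac12\sum_j\mu_j(1-\mu_j^2)x_j^2+O_3 .
\]
Now $\phi_1=\eta_0$, and $\psi_n=\phi_n+\phi_{n+1}$ satisfies $\psi_{n+1}=\psi_n^\#$. By induction,
\[
\psi_n=\frac12\sum_j\mu_j^{2n+1}(1-\mu_j^2)x_j^2+O_3 .
\]
The term of lowest weight in the Jacobian of $(\phi_0,\psi_0,\dots,\psi_{d-2})$ is therefore
\[
\prod_j\mu_j(1-\mu_j^2)\prod_{i<j}(\mu_j^2-\mu_i^2)\;x_1\cdots x_{d-1},
\]
which is not zero. Hence the Jacobian of $(\phi_0,\dots,\phi_{d-1})$ is not zero either. \hfill$\square$

\begin{rem}
The symbols satisfying condition (1) are uniformly dense in $\Oh(\om)$. Indeed, for $\zeta\in E$ take a peak function $h\in\Oh(\om)$ with $h(\zeta)=0$ and $\re h\leq-|z-\zeta|^2$ on $\om$. For small $\epsilon>0$ and every sufficiently small quadratic form $q$, the symbol $\phi+\epsilon h+q(z-\zeta)$ has peak set $\{\zeta\}$. Varying $q$ moves the holomorphic quadratic part of (\ref{mu}) through an open set.
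\end{rem}

Theorem \ref{crit}(2) is contained in the following lemma.

\begin{lem}\label{two}
Let $d=2$ and $\zeta\in E$, and suppose that $d\phi_0\wedge d\phi_1=0$ near $\zeta$. Then one of the following holds near $\zeta$.
\begin{itemize}
\item[(a)] Every level curve of $\phi$ is a Segre variety.
\item[(b)] $R\circ R$ is the identity, and $E$ contains a real curve through $\zeta$.
\end{itemize}
\end{lem}
\begin{proof}
By hypothesis, $R$ maps level curves into level curves. Let $X$ be a nonvanishing holomorphic vector field tangent to them. If $X\gamma\equiv0$, then $\gamma$ is constant on each level curve, and $\rho(z,\gamma(z))=0$ gives (a).

Otherwise, let $z$ be a point with $X\gamma(z)\neq0$, and put $w=R(z)$. Apply $X$ to the identity $\rho(z,\gamma(z))=0$. By (\ref{tang}) the derivative in the first variable vanishes, so $\partial_\eta\rho(z,\bar w)\cdot X\gamma(z)=0$. Taking complex conjugates gives
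\[
\rho(w,\bar z)=0,\qquad \partial_w\rho(w,\bar z)\cdot\overline{X\gamma(z)}=0 .
\]
The vector $\overline{X\gamma(z)}$ is nonzero and tangent at $w$ to the level curve. Thus the Segre variety of $z$ is tangent to that curve at $w$, and $R(w)=z$. Such points $z$ are dense, so $R\circ R$ is the identity.

In particular, $R$ restricts to an antiholomorphic involution of the curve $\phi=0$, fixing $\zeta$. Such an involution fixes a real curve through $\zeta$. Its fixed points satisfy $\rho(z,\bar z)=0$ and $\phi(z)=0$, so they belong to $E$.
\end{proof}

\section{The unit ball}

Here $\rho(z,\eta)=z\cdot\eta-1$, the Segre varieties are hyperplanes, and (\ref{tang}) gives (\ref{ballR}). If $\phi$ is rational, then so are $\gamma$ and all the $\phi_n$. We use Alexander's theorem \cite{Al}: for $d\geq2$, a local biholomorphism carrying an open piece of $\partial\B_d$ into $\partial\B_d$ is the restriction of an automorphism of $\B_d$.

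\vskip2mm
\noindent\textbf{Proof of Theorem \ref{ball}(1).}
By Lemma \ref{bdry} and Alexander's theorem, every proper correspondence preserving $\phi$ is the graph of an element of $G(\phi)$. By Theorem \ref{main}, $G(\phi)$ is finite, and the unitaries $f\mapsto(f\circ\sigma^{-1})J(\sigma^{-1})$, $\sigma\in G(\phi)$, form a basis of $\V(\phi)$. They also form a representation of $G(\phi)$, which proves the first assertion.

If $\psi=\phi\circ\sigma$, then $M_\psi$ and $M_\phi$ are unitarily equivalent. Conversely, let $W$ be a unitary with $WM_\psi=M_\phi W$. Comparing spectra gives $\psi(\overline{\B_d})=\phi(\overline{\B_d})$, so the two symbols have the same exposed values. Let $\Omega$ be the union of two unit balls with disjoint closures, with symbol $\phi$ on the first and $\psi$ on the second. Sections 2 and 3 and Lemma \ref{local} do not use connectedness, and Lemma \ref{continue} applies over the component containing $O$.

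The unitary $S=\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$ commutes with $M_\phi\oplus M_\psi$ and interchanges the two summands. So its matrix has an entry $s_{ij}\neq0$ with $y_i(B)$ in the first ball and $y_j(B)$ in the second. As in the proof of Theorem \ref{main}, the graph of $y_j\circ y_i^{-1}$ lies in a proper correspondence between the two balls, on which $\phi(z)=\psi(w)$. Apply the proof of Lemma \ref{bdry} at a boundary point of the first ball. By Alexander's theorem, this correspondence is the graph of a biholomorphism between the balls. \hfill$\square$

\vskip2mm
\noindent\textbf{Proof of Theorem \ref{ball}(2).}
Let $\phi$ be such a polynomial, of degree $m$. For general $\lambda$, the closure $V_\lambda\subset\PP^d$ of $\{\phi=\lambda\}$ is smooth, by Sard's theorem and the hypothesis on the leading form. On $V_\lambda$, the map $\gamma=[z\cdot\nabla\phi:\nabla\phi]$ is the Gauss map, up to the sign of one coordinate. It is given by forms of degree $m-1$ with no common zero on $V_\lambda$, and so it is a finite morphism there. By the biduality theorem \cite[Chapter 1]{GKZ}, it maps $V_\lambda$ birationally onto the dual hypersurface, and different $V_\lambda$ have different duals. Hence $\gamma$ is a dominant rational map of $\PP^d$.

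Suppose that $\phi$ does not have full rank. Then the field generated by the $\phi_n$ has transcendence degree $d-k$ for some $k\geq1$. Its algebraic closure in $\C(z)$ defines a rational map on $\PP^d$ whose general fibres are irreducible, of dimension $k$ and of one fixed degree $e$. Call their closures leaves. Near a general point, the leaves are the common level sets of the $\phi_n$.

Let $L$ be the leaf through a general point $z$. Then $L\subset V_\lambda$ with $\lambda=\phi(z)$. The point $R(z)$ is again general, and $\overline{\phi_n\circ R}=\phi_{n+1}$ is constant on $L$. So $R$ maps $L$ into the leaf $L'$ through $R(z)$. Since $\gamma$ is finite on $V_\lambda$, it follows that $\gamma(L)$ is the complex conjugate of $L'$, and has degree $e$.

On the other hand, $L$ passes through a general point of $V_\lambda$, so $\gamma|_L$ is birational onto its image. It is given by forms of degree $m-1$ without base points on $L$. Therefore $\gamma(L)$ has degree $(m-1)^ke$. This forces $m=2$, a contradiction. \hfill$\square$

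\vskip2mm
\noindent\textbf{Proof of Theorem \ref{ball}(3).}
Suppose that $\phi$ does not have full rank, and apply Lemma \ref{two}.

\vskip1mm
\noindent\textbf{Case I.} Alternative (a) holds. Then $\phi$ is constant on each line of a holomorphic one-parameter family. Two lines carrying different values meet in $\PP^2$ at a point of indeterminacy of $\phi$, and there are only finitely many such points. So all the lines pass through one point outside $\overline{\B_2}$. The group $\operatorname{Aut}(\B_2)$ is transitive on $\PP^2\setminus\overline{\B_2}$, so we may move this point to infinity on the $z_2$-axis. Then $\phi$ becomes a function of $z_1$.

\vskip1mm
\noindent\textbf{Case II.} Alternative (b) holds. Then $\gamma$ is birational. In homogeneous coordinates $Z$, $d\phi$ is a rational multiple of $\sum_iA_i\,dZ_i$, where the $A_i$ are coprime forms of some degree $e+1$ with $\sum_iZ_iA_i=0$. The tangent line at $Z$ to the level curve is $[A(Z)]$.

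The restriction of $\sum_iA_i\,dZ_i$ to a general line has $e$ zeros. They are, with multiplicity, the preimages of that line under $[A]$. Since $[A]$ differs from $\gamma$ by a linear change, $e=1$. The relation $Z\cdot A=0$ now gives $A=Z\times LZ$ for a constant matrix $L\neq0$, which we may take to have trace zero. Thus the tangent line is spanned by $Z$ and $LZ$.

Let $\langle\cdot,\cdot\rangle$ be the Hermitian form of signature $(2,1)$ that defines the ball, and let $L^\dagger$ be the adjoint of $L$ for this form. The point $W=R(Z)$ is characterized by
\[
\langle Z,W\rangle=\langle LZ,W\rangle=0 .
\]
Since $R(W)=Z$, we also have $\langle LW,Z\rangle=0$, that is, $\langle L^\dagger Z,W\rangle=0$. Hence $L^\dagger Z$ lies in the span of $Z$ and $LZ$, and $Z\times L^\dagger Z=c\,A$ for a rational function $c$ of degree zero. The $A_i$ are coprime, so $c$ is constant. Then $L^\dagger-cL$ is scalar, and it has trace zero. So $L^\dagger=cL$ and $|c|=1$, and a nonzero multiple of $L$ belongs to $\mathfrak{su}(2,1)$. It generates a nontrivial one-parameter subgroup of $G(\phi)$.

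The group $G(\phi)$ is compact. Otherwise a sequence in it would converge locally uniformly to a boundary point, and $\phi$ would be constant. After conjugation, $G(\phi)$ therefore lies in $U(2)$ and contains a circle $\{\operatorname{diag}(\omega^l,\omega^{-k}):|\omega|=1\}$, with $k,l$ coprime. Only monomials $z_1^az_2^b$ with $la=kb$ occur in the Taylor series of $\phi$. As $\phi$ is nonconstant, we may take $k,l\geq0$, and $\phi$ is a function of $z_1^kz_2^l$.

\vskip1mm
Finally, a function of a monomial is invariant under a circle of unitary maps. The circle has infinitely many eigenspaces in $L_a^2(\B_2)$, each reducing $M_\phi$. So $\V(\phi)$ is infinite dimensional. \hfill$\square$

\vskip2mm
Corollary \ref{b2} does not extend to all dimensions. The following example uses a Clifford system, in the manner of the inhomogeneous foliations of spheres found in \cite{FKM,Ra}.

\begin{exam}\label{cliff}
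Let $P_0,\dots,P_8$ be real symmetric $16\times16$ matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. Put $q_i=z^tP_iz$ and $p=\sum_{i=0}^8q_i^{\,i+1}$. On $\B_{16}$, the group $G(p)$ is finite and $\V(p)$ is infinite dimensional.
\end{exam}
\begin{proof}
As in Example \ref{exam}, $G(p)$ consists of unitary maps. They preserve each homogeneous part $q_i^{\,i+1}$, so a subgroup of finite index fixes every $q_i$. For $u$ in this subgroup, $u^tP_iu=P_i$, and hence $u$ commutes with every $P_iP_j$. The eight anticommuting matrices $P_0P_j$, $1\leq j\leq 8$, generate $M_{16}(\C)$. Therefore $u=\pm I$, and $G(p)$ is finite.

Let $\mathcal M_n$ be the span of the products $h(q_0,\dots,q_8)f$, where $h$ and $f$ are polynomials and $\deg f\leq n$. It is a graded subspace, invariant under each $M_{q_i}$. On homogeneous polynomials of a given degree, $M_{q_i}^*$ is a scalar multiple of the differential operator $q_i(\partial)$. Writing $h_j$, $h_{jk}$ for the derivatives of $h$, we have
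\begin{align*}
q_i(\partial)(hf)={}&\Big(2\sum_jh_j\operatorname{tr}(P_iP_j)+4\sum_{j,k}h_{jk}\,z^tP_jP_iP_kz\Big)f\\
&+4\sum_jh_j\,z^tP_jP_i\nabla f+h\,q_i(\partial)f .
\end{align*}
The symmetric part of $P_jP_iP_k$ is a linear combination of $P_0,\dots,P_8$, so the right side lies in $\mathcal M_n$. Hence the closure of $\mathcal M_n$ reduces $M_p$.

The part of $\mathcal M_n$ of degree $r$ has dimension $O(r^8)$, while the space of all forms of degree $r$ has dimension comparable to $r^{15}$. So these reducing subspaces are proper. They increase and have dense union, which is impossible if $\dim\V(p)<\infty$.
\end{proof}

The monomial case of Theorem \ref{ball}(3) is also of a different nature, since $\V(\phi)$ need not be generated by $G(\phi)$. Take $\phi=z_1z_2$, and let $\mathcal H_a$ be the closed span of $\{z_1^{a+n}z_2^n:n\geq0\}$. The norm $\|z_1^az_2^b\|^2$ is a constant multiple of $a!\,b!/(a+b+2)!$. It follows that $\sqrt2\,M_{z_1}$ maps $\mathcal H_1$ unitarily onto $\mathcal H_2$, so these two reducing subspaces are unitarily equivalent. No operator in the von Neumann algebra generated by $G(\phi)$ implements this equivalence, because that algebra preserves the closed span of the monomials with $|a-b|=1$.

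\end{document}
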